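# The web crossing solves the bialgebra axiom: a short proof of the $\mathfrak{sl}_n$ Kauffman bracket for web-tangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Queffelec proved that a rescaled quantum Weyl group element defines a Kauffman bracket on $\mathfrak{sl}_n$ web-tangles. We give a short proof directly from the web relations, over $\mathbb Z[q^{\pm1}]$ and for all labels and orientations. The crossing is the unique solution of the bialgebra axiom for merges and splits. Sliding a strand past a vertex is then one matrix entry of the associative law. The only outside input is the $q$-binomial theorem.

## 1. The theorem

Fix $n\ge1$. All binomial coefficients are the balanced quantum ones:
$$\binom zk=\prod_{i=1}^k\frac{q^{z-i+1}-q^{-z+i-1}}{q^i-q^{-i}}\qquad(z\in\mathbb Z,\ k\ge0).$$

A *web* is a planar oriented trivalent graph, possibly with boundary, whose edge labels form a flow. Edges labelled $0$ are erased, and a web with a label outside $\{0,\dots,n\}$ is zero. Each vertex has two *thin* legs $a,b$ and a *thick* leg $a+b$.

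Diagrams are read upwards, and $(k,l,\dots)$ denotes a row of upward strands. Write
$$M_{a,b}\colon(a,b)\to(a+b),\qquad S_{a,b}\colon(a+b)\to(a,b)$$
for the merge and the split. On two upward strands, $E^{(a)}$ is the rung carrying $a$ from left to right, and $F^{(a)}$ is the rung carrying $a$ from right to left. The operation $\operatorname{tr}$ closes up the rightmost strand.

The skein module $n\mathbf{Web}$ of [Q] is spanned over $\mathbb Z[q^{\pm1}]$ by webs up to isotopy, modulo the following relations, their mirror images and their arrow reversals.

- **(W1)** Merges are associative and splits are coassociative.
- **(W2)** $M_{a,b}S_{a,b}=\binom{a+b}{a}1_{a+b}$.
- **(W3)** $\operatorname{tr}(S_{a,b}M_{a,b})=\binom{n-a}{b}1_a$. In particular, an $n$-labelled circle equals $1$.
- **(W4)** $F^{(b)}E^{(a)}1_{k,l}=\sum_t\binom{k-l+b-a}{t}E^{(a-t)}F^{(b-t)}1_{k,l}$.
- **(W5)** Two adjacent antiparallel $n$-strands equal the cap and cup with the same boundary.

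The relation in [Q] for combining two rungs follows from (W1) and (W2). The status of (W5) is discussed in the final remark.

Let $\Psi$ replace each positive or negative crossing, viewed with both strands pointing up, by the corresponding map $(k,l)\to(l,k)$:
$$T^+_{k,l}=\sum_{a-b+c=k-l}(-1)^{b-l}q^{\,b-l-ac}\,E^{(a)}F^{(b)}E^{(c)}1_{k,l},$$
$$T^-_{k,l}=\sum_{a-b+c=l-k}(-1)^{b+k}q^{\,k-b+ac}\,F^{(a)}E^{(b)}F^{(c)}1_{k,l}.$$
As in [Q], a framing mark $\pm\frac12$ on a $k$-edge is replaced by the scalar $h_k^{\pm1}$, where
$$h_k=(\sqrt{-1})^{k}\,q^{k(k-1-n)/2}.$$

**Theorem** ([Q, Theorem 2.8]). *The map $\Psi$ is a Kauffman bracket. That is, it is invariant under the following moves, for all labels and orientations.*

- **(R1)** *A positive curl cancels a negative curl. More precisely, these curls on a $k$-edge equal $h_k^{2}$ and $h_k^{-2}$.*
- **(R2), (R3)** *The second and third Reidemeister moves.*
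- **(R4)** *A strand passes over or under a vertex.*
- **(R5)** *Draw a vertex with two legs above it and one below. Crossing the upper legs, left over right, is the same as leaving them uncrossed, with marks $-\frac12$ on both and $+\frac12$ on the lower leg. The opposite crossing gives the opposite marks.*

The square roots cancel in each move, so all these identities hold over $\mathbb Z[q^{\pm1}]$.

## 2. Earlier proofs, and what is new

The link invariant goes back, in this graphical form, to Murakami, Ohtsuki and Yamada [MOY]. I know of three approaches to the local statement.

1. **Quantum groups.** Cautis, Kamnitzer and Morrison [CKM] identify tagged webs over $\mathbb C(q)$ with a category of representations, and obtain the braiding from Lusztig's quantum Weyl group. Queffelec [Q] likewise uses Lusztig's braid relations and conjugation formulas. He treats curls and (R5) by two further inductions, the second of which divides by quantum integers.
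2. **Reduction to label 1.** One explodes thick edges into thin ones. Versions of this method appear in [W], [TVW], [LT] and, recently, [JQ]. In a skein module it requires cancelling quantum factorials. A ribbon structure over a field is also constructed in [QS].
3. **Integral presentations.** The braiding of upward webs is obtained through a series of relation chases in [BEEO, Appendix] for $q=1$, and in [LT, §5] for general $q$. Brundan [B] treats upward webs through the $q$-Schur category, constructed from quantum coordinate algebras. These papers contain the single-sum crossing formula and the merge–split relation (5) below.

What is new here is the proof, and in particular three steps.

- One vanishing sum both collapses the triple sum $T^+$ and, by a symmetry argument, yields the bialgebra axiom (§4).
- The two vertex slides are two matrix entries of the associative law. This needs no induction and no summation (§5).
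- The inverse of the crossing comes from comparing the bialgebra axiom with its image under $q\mapsto q^{-1}$ (§7).

The proof uses no quantum group, representation, basis theorem or reduction to label $1$, and it never cancels a quantum integer from an equation between webs.

Schauenburg [S] observed that the bialgebra axiom of a Hopf algebra in a braided category can be solved for the braiding. We use his idea before any braiding is known to exist. The graded bialgebra viewpoint also appears in [KS] and [DW]. The reduction of antiparallel (R2) to $n$-strands is Queffelec's idea, and it is reproved below.

## 3. Preliminaries

The relations have three symmetries.

- *Mirror* reflects left and right.
- *Flip* reflects top and bottom and reverses the arrows. It exchanges merges and splits.
- *Bar* fixes every web and sends $q$ to $q^{-1}$.

By inspection, $T^-_{k,l}$ is the bar of the mirror of $T^+_{l,k}$.

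The $q$-binomial theorem states that $\sum_j\binom djy^j=\prod_{i=1}^d(1+q^{d+1-2i}y)$. We need two standard consequences:
$$\sum_j(-q^{d-1})^j\binom dj=0\qquad(d>0),\tag{1}$$
$$\sum_s(-q)^{-s}\binom ks\binom{z-s}k=q^{k(z-k)}\qquad(z\in\mathbb Z).\tag{2}$$

For (1), the factor with $i=d$ vanishes. For (2), let $\tau$ be the shift $f(z)\mapsto f(z-1)$. The left side is $\prod_{i=1}^k(1-q^{k-2i}\tau)$ applied to $\binom zk$. As a function of $z$, the latter is a linear combination of the $q^{(k-2i)z}$ with $0\le i\le k$. The operator kills every term except the top one, $q^{kz-k^2}/\prod_{i=1}^k(1-q^{-2i})$, and multiplies that term by its denominator.

## 4. The crossing solves the bialgebra axiom

A map $(k,l)\to(k',l')$ has *defect* $\delta=k-l'=k'-l$. For this boundary, let $\Lambda_s$ be the square whose left side is labelled $s$:

```
      k'        l'
      |         |
      +----<----+
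    s |         | k+l-s
      +---->----+
      |         |
      k         l
```

In formulas,
$$\Lambda_s=F^{(k'-s)}E^{(k-s)}1_{k,l}=(M_{s,k'-s}\otimes1)(1_s\otimes S_{k'-s,l'}M_{k-s,l})(S_{s,k-s}\otimes1).$$
In defect zero, define
$$X_{k,l}=\sum_s(-q)^{-s}\Lambda_s\colon(k,l)\to(l,k).\tag{3}$$
This is the identity if $k=0$ or $l=0$, and its flip is $X_{l,k}$.

**Lemma 1.** *If $\delta>0$, then $\sum_s(-q^{\delta-1})^s\Lambda_s=0$. Consequently $T^+=X$.*

*Proof.* Let $\Lambda'_r=E^{(l'-r)}F^{(l-r)}1_{k,l}$. Relation (W4), with $j=\delta-t$, says
$$\Lambda_s=\sum_j\binom\delta j\Lambda'_{s-j}.$$
(If a label of $\Lambda_s$ is out of range, every term is zero.) Hence
$$\sum_sy^s\Lambda_s=\Big(\sum_j\binom\delta jy^j\Big)\Big(\sum_ry^r\Lambda'_r\Big),$$
which vanishes at $y=-q^{\delta-1}$ by (1).

Now fix $a$ in the sum defining $T^+_{k,l}$, and put $s=k-c$. Then $F^{(b)}E^{(c)}1_{k,l}$ is the square $\Lambda_s$ of defect $a$. Since $b-l=a-s$, its coefficient is $(-q^{1-k})^a(-q^{a-1})^s$. So each $a>0$ contributes zero, and $a=0$ contributes $X_{k,l}$. ∎

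To treat all labels at once, form the formal direct sum $V=(0)\oplus\dots\oplus(n)$. Maps between tensor powers of $V$ are matrices of webs. Put
$$\mu=\sum_{a,b}M_{a,b}\colon V^{\otimes2}\to V,\qquad\Delta=\sum_{a,b}q^{ab}S_{a,b}\colon V\to V^{\otimes2}.$$
Both are mirror invariant. By (W1), $\mu$ is associative and $\Delta$ is coassociative. A subscript on such a map gives the first tensor factor on which it acts. For example, $\mu_2=1\otimes\mu$ on $V^{\otimes3}$.

For a map $f$ from $V^{\otimes2}$ or $V^{\otimes3}$ to $V^{\otimes2}$, define
$$\mathcal L(f)=\mu_1(1\otimes f)\Delta_1.$$
Thus $\mathcal L$ splits a strand off the first input, runs it past $f$ on the left, and merges it into the first output. Let $\mathcal R$ be the mirror operation. The two commute, because they act on different strands.

Write $\mathcal L=\sum_s\mathcal L_s$ according to the label $s$ of the new strand. Then $\mathcal L_0$ is the identity, and (W1), (W2) give
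$$\mathcal L_s\mathcal L_t=q^{st}\binom{s+t}s\mathcal L_{s+t}.$$
Therefore $\mathcal L$ is invertible, with
$$\mathcal L^{-1}=\sum_s(-1)^sq^{s(s-1)}\mathcal L_s.\tag{4}$$
Indeed, for $d>0$ the coefficient of $\mathcal L_d$ in the product of (4) with $\mathcal L$ is the sum (1). The same holds for $\mathcal R$.

**Proposition 2.** *The map $\beta=\sum_{k,l}q^{kl}X_{k,l}$ is mirror invariant, and*
$$\Delta\mu=(\mu\otimes\mu)\,\beta_2\,(\Delta\otimes\Delta).\tag{5}$$

*Proof.* The right side is $\mathcal L\mathcal R(\beta)$. So we must show that $B=\mathcal R^{-1}\mathcal L^{-1}(\Delta\mu)$ equals $\beta$.

By (4), the entry $(k,l)\to(k',l')$ of $\mathcal L^{-1}(\Delta\mu)$ is
$$\sum_s(-1)^sq^{s(s-1)+s(k-s)+(k'-s)l'}\Lambda_s=q^{k'l'}\sum_s(-q^{\delta-1})^s\Lambda_s.$$
By Lemma 1 and (3), $\mathcal L^{-1}(\Delta\mu)$ is therefore $\beta$ plus entries of negative defect. The same is true of $B$, because $\mathcal R_s$ lowers the defect by $s$.

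But $B$ is mirror invariant, since $\mathcal L$ and $\mathcal R$ commute, and the mirror negates defects. So $B$ has no entries of negative defect either, and $B=\beta$. ∎

In particular, the mirror of $X_{l,k}$ is $X_{k,l}$. Hence $T^-=\overline X$.

## 5. Vertex slides from associativity

**Proposition 3.** $\ \beta\mu_2=\mu_1\beta_2\beta_1$ *and* $\ \beta\mu_1=\mu_2\beta_1\beta_2$.

*Proof.* Apply (5) twice to each side of $\Delta\mu\mu_2=\Delta\mu\mu_1$. Reassociating the final merges gives
$$\begin{aligned}
\Delta\mu\mu_2&=(\mu\otimes\mu)\beta_2(1\otimes1\otimes\mu\otimes\mu)\beta_4\,\Delta^{\otimes3}=\mathcal L\mathcal R(\mu_2\beta_1\mu_2\beta_3\Delta_2),\\
\Delta\mu\mu_1&=(\mu\otimes\mu)\beta_2(\mu\otimes\mu\otimes1\otimes1)\beta_2\,\Delta^{\otimes3}=\mathcal L\mathcal R(\mu_1\beta_2\mu_2\beta_1\Delta_2).
\end{aligned}$$
Cancel the invertible operation $\mathcal L\mathcal R$:
$$\mu_2\beta_1\mu_2\beta_3\Delta_2=\mu_1\beta_2\mu_2\beta_1\Delta_2.$$

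Restrict to the source $(k,p,l)$. On either side, the term in which $\Delta_2$ splits $p$ into $(i,j)$ has target $(i+l,k+j)$. Different splittings have different targets, so the equality holds term by term. After erasing the $0$-strand, the term $j=0$ is the first identity and the term $i=0$ is the second. ∎

The weights $q^{kl}$ cancel from these identities, so they also hold for $X$. Applying bar and flip gives eight identities. They cover a merge or a split, with a strand coming from either side and passing either over or under. In other words:

> **Thick slide.** A strand crossing the thick leg of a vertex may be slid across the vertex, so that it crosses the two thin legs.

This is a local relation, so it holds however the picture is placed in the plane.

## 6. Twists and curls

**Lemma 4.** *We have*
$$M_{l,k}X_{k,l}=q^{kl}M_{k,l},\qquad X_{k,l}S_{k,l}=q^{kl}S_{l,k},\qquad\operatorname{tr}X_{k,k}=h_k^2\,1_k.$$

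*Proof.* Reassociating and removing two digons gives
$$M_{l,k}\Lambda_s=\binom{k+l-s}k\binom ksM_{k,l}.$$
So the first formula is (2) with $z=k+l$. The second follows by flipping.

For $l=k$, relations (W3) and (W2) give
$$\operatorname{tr}\Lambda_s=\binom{n-k+s}k\binom ks1_k=(-1)^k\binom{2k-1-n-s}k\binom ks1_k.$$
Now (2) with $z=2k-1-n$ gives the scalar $(-1)^kq^{k(k-1-n)}=h_k^2$.

Both displays hold for all $0\le s\le k$: when a label of $\Lambda_s$ is out of range, the first binomial coefficient is zero. ∎

The mirror gives the same value for a positive curl on the left, and bar gives $h_k^{-2}$ for the negative curls. This proves **(R1)**.

## 7. The second Reidemeister move

**Parallel strands.** Lemma 4 gives $\Delta=\beta\overline\Delta$. Substituting this into the right side of (5),
$$\Delta\mu=(\mu\otimes\mu)\beta_2\beta_1\beta_3(\overline\Delta\otimes\overline\Delta).$$
Substituting it into the left side instead, and using the bar of (5) and then Proposition 3,
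$$\Delta\mu=\beta(\mu\otimes\mu)\overline\beta_2(\overline\Delta\otimes\overline\Delta)=(\mu\otimes\mu)\beta_2\beta_1\beta_3\,\beta_2\overline\beta_2\,(\overline\Delta\otimes\overline\Delta).$$
Subtracting,
$$(\mu\otimes\mu)\beta_2\beta_1\beta_3\,(\beta\overline\beta-1)_2\,(\overline\Delta\otimes\overline\Delta)=0.$$

Suppose that $\beta\overline\beta-1$ is nonzero on some $(k,l)$, and take $k+l$ minimal. Restrict the last equation to this source. By minimality, only the splitting $(0,k,l,0)$ contributes. Its contribution is the restriction of $\beta\overline\beta-1$ itself, a contradiction.

Thus $X_{l,k}\overline X_{k,l}=1$, and bar gives $\overline X_{l,k}X_{k,l}=1$.

**Antiparallel strands.** Only $s=n$ contributes to $X_{n,n}$, so $X_{n,n}=(-q)^{-n}1_{n,n}$. Resolving the antiparallel (R2) diagram with both labels $n$ therefore gives a cap, a circle and a cup, with coefficient $1$. By (W3) and (W5), this is the identity.

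It remains to show that the move for labels $\{a,n\}$ implies the move for labels $\{a,k\}$. Using this implication twice takes us from $\{n,n\}$ to any pair.

Let $Z$ be a downward $a$-strand. By mirror symmetry, we may take it to lie to the left of the upward $k$-strand. Let
$$\gamma_r\colon Z\otimes(r)\to(r)\otimes Z,\qquad\gamma'_r\colon(r)\otimes Z\to Z\otimes(r)$$
be the crossings, with $Z$ always on top or always underneath. Assume that $\gamma'_n\gamma_n=1$.

Put $j=n-k$, $M=M_{k,j}$ and $S=S_{k,j}$. Then $\operatorname{tr}(SM)=1_k$ by (W3), so
$$\begin{aligned}
1_{Z\otimes(k)}&=\operatorname{tr}\big((1\otimes S)\,\gamma'_n\gamma_n\,(1\otimes M)\big)\\
&=\gamma'_k\,\operatorname{tr}\big((1\otimes\gamma'_j)(SM\otimes1)(1\otimes\gamma_j)\big)\,\gamma_k\\
&=\gamma'_k\,\big(\operatorname{tr}(SM)\otimes1\big)\,\gamma_k\\
&=\gamma'_k\gamma_k.
\end{aligned}$$
The second equality is two thick slides. The third is the parallel (R2) move, since $Z$ and the closing $j$-arc both run downwards between their two crossings. This proves **(R2)**.

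## 8. The remaining moves

**(R4).** The thick slide covers a strand crossing the thick leg $C$. Suppose instead that a strand crosses $C$ and then a thin leg $B$. Slide its crossing with $C$ across the vertex. It now crosses the other thin leg $A$, and then crosses $B$ twice. The last two crossings cancel by (R2), leaving only the crossing with $A$. This argument does not depend on the orientation of the strand.

**(R3).** The moving strand lies above both other strands, or below both. Expand the crossing of those two into planar webs. The strand can be moved across each planar web by (R2) and (R4), since a generic motion meets only tangencies with edges and passages across vertices.

**(R5).** Let $v_{ABC}$ be a vertex drawn with its three legs $A,B,C$ above it, in that order and with any admissible orientations. Let $\sigma_i$ cross the legs in positions $i$ and $i+1$, left over right. Write $h_A$ for the half-twist scalar of leg $A$. The move for the ordered pair $(A,B)$ is
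$$\sigma_1v_{ABC}=\frac{h_C}{h_Ah_B}\,v_{BAC}.\tag{6}$$
If $A$ and $B$ are the thin legs, this is Lemma 4, because $h_{k+l}/(h_kh_l)=q^{kl}$.

In $\sigma_2\sigma_1v_{ABC}$, the leg $A$ passes over $B$ and $C$. Sliding that arc across the vertex by (R4) leaves a negative curl on $A$. Hence $\sigma_2\sigma_1v_{ABC}=h_A^{-2}v_{BCA}$. Together with (6), this gives
$$\sigma_2v_{BAC}=\frac{h_B}{h_Ah_C}\,v_{BCA}.$$
Up to planar isotopy, this is the move for the pair $(A,C)$. The mirror gives the move for $(C,A)$, and bar gives the moves with the opposite crossing. Since $A$ can be either thin leg, all cases are covered.

This completes the proof of the theorem. ∎

**Remark on (W5).** In [Q], relation (W5) is displayed shortly after Definition 2.4, described as a special case of it, and used in the proof of the theorem. We list it separately because it is in fact independent of the other relations.

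To see this, replace every $k$-edge by $k$ parallel arcs. Relations (W1)–(W4) preserve the resulting matching of boundary points, while (W5) changes it. So (W5) could follow from them only if both of its sides were zero, which the evaluation of [MOY] rules out. By §7, (W5) is exactly the antiparallel (R2) move for two $n$-strands, so the theorem requires it.
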